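\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\dist}{\mathrm{dist}}
\title{A short construction of the hyperbolic measure of maximal entropy for generic rational maps of $\P^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a dominant rational map of $\P^k$ with an intermediate degree $\lambda_s(f)$ larger than all its other degrees. We give a short proof of Vigny's theorem: for $A$ outside a pluripolar set of automorphisms, $f\circ A$ has Green currents whose intersection is a hyperbolic measure of maximal entropy $\log\lambda_s(f)$. The proof does not need the original assumption on the indeterminacy set, and it shows that the Lyapunov exponents are finite.

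All the estimates come from one proposition: if two families of currents have disjoint supports over an open set of parameters, then their super-potential pairing is finite outside a pluripolar set.
\end{abstract}

\section{Introduction}

Let $f$ be a dominant rational self-map of $\P^k$. A basic problem is to find an invariant measure of largest possible entropy, and to decide whether it is hyperbolic, that is, has no zero Lyapunov exponent.

The expected answer is stated in terms of degrees. Let $\omega$ be the Fubini--Study form, with $\int\omega^k=1$, and put
$$\lambda_l(f):=\int_{\P^k}f^*\omega^l\wedge\omega^{k-l},\qquad 0\le l\le k .$$
This integer counts the points of a generic linear subspace of dimension $l$ that $f$ sends into a generic linear subspace of codimension $l$. It is submultiplicative under composition \cite{RS}, so the \emph{dynamical degrees} $d_l(f):=\lim\lambda_l(f^n)^{1/n}$ exist. They form a log-concave sequence \cite{Gr}. When one of them, $d_s$, exceeds all the others, Guedj \cite{Gu} conjectured that $f$ has a hyperbolic measure of maximal entropy $\log d_s$.

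For $s<k$, one way to make progress is to replace $f$ by $f_A:=f\circ A$, where $A$ is a generic automorphism. This leaves the numbers $\lambda_l:=\lambda_l(f)$ unchanged. Bedford and Diller \cite{BD} did so for birational maps of $\P^2$, De Th\'elin and Vigny \cite{DV} for a class of birational maps of $\P^k$, and Vigny \cite{V} for rational maps. We give a simpler proof of the main theorem of \cite{V}, in the following stronger form. The terms from super-potential theory are recalled below. We write $I$ for the indeterminacy set and $\Crit$ for the critical set.

\begin{Theorem}\label{main}
Let $f$ be a dominant rational map of $\P^k$, let $G$ be either $\Aut(\P^k)$ or the affine group $\Aff(\Cc^k)$, and let $1\le s<k$.
\begin{enumerate}
\item For $A$ outside a countable union of proper algebraic subsets of $G$, we have $\lambda_l(f_A^n)=\lambda_l^n$ for all $n$ and $l$.
\item Suppose that $\lambda_s>\lambda_l$ for all $l<s$. For $A$ outside a pluripolar subset of $G$, there is an $f_A^*$-invariant current $T^+_A$ such that $\lambda_s^{-n}(f_A^n)^*\Omega$ converges to $T^+_A$ in the Hartogs sense, for every smooth positive closed $(s,s)$-form $\Omega$ of mass $1$.
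\item Suppose that $\lambda_s>\lambda_l$ for all $l\ne s$. For $A$ outside a pluripolar subset of $G$, there is also an $(f_A)_*$-invariant current $T^-_A$ such that $\lambda_s^{-n}(f_A^n)_*\Omega$ converges to $T^-_A$ in the Hartogs sense, for every smooth positive closed $(k-s,k-s)$-form $\Omega$ of mass $1$. The probability measure $\nu_A:=T^+_A\wedge T^-_A$ is defined in the sense of super-potentials.
\item Under the hypothesis of point 3, for $A$ outside a pluripolar subset of $G$, the measure $\nu_A$ is invariant and has maximal entropy $\log\lambda_s$. It integrates $\log\dist(\cdot,I(f_A)\cup\Crit(f_A))$, and almost everywhere its Lyapunov exponents satisfy
\begin{gather*}
\chi_1\ge\dots\ge\chi_s\ge\tfrac12\log(\lambda_s/\lambda_{s-1})>0,\\
0>\tfrac12\log(\lambda_{s+1}/\lambda_s)\ge\chi_{s+1}\ge\dots\ge\chi_k>-\infty .
\end{gather*}
\end{enumerate}
\end{Theorem}

This contains the five points of \cite[Theorem 1]{V}, the fifth being the case where $f$ is polynomial and $G=\Aff(\Cc^k)$. In \cite{V}, point 4 requires that $I(f)$ have dimension $k-s-1$ or lie in a hyperplane, and the negative exponents may equal $-\infty$.

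\medskip
We keep the general plan of \cite{DV,V}: obtain estimates on an open set of parameters, then spread them by plurisubharmonicity. From \cite{V} we also take the skew product over the parameter space, its triangular action on cohomology, and the saddle automorphism that produces the open set. We rely on the same general tools, namely the super-potentials of Dinh and Sibony \cite{DS2} and the criteria for entropy and exponents of \cite{DV,DT}. No statement of \cite{V} is used. The proof is shorter for three reasons.

First, \cite{V} proves point 1, and the admissibility of the iterated currents, by stratifying two indeterminacy sets and following analytic sets through the strata. Here we let $A$ degenerate to a projection onto an $s$-plane. Then $\lambda_s$ becomes a topological degree, which is multiplicative. For $s=1$, degenerate matrices were used in this way by Cantat, D\'eserti and Xie \cite[Theorem 1.5]{CDX}, following an argument of Xie, and by Diller, Liu and Roeder \cite{DLR}.

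Second, \cite{V} computes the $dd^c$ of three sequences of dynamically defined functions of the parameter. This requires smoothing the graph of the skew product, with one limit for each iterate, and slicing super-potentials on product spaces. We replace all of this by Proposition \ref{key}, which involves no dynamics and also gives admissibility. Super-potentials appear only on $\P^k$.

Third, \cite{V} builds two further examples for point 4, one for each assumption on $I(f)$. We observe that on the first open set of parameters the measure already lives near a \emph{finite set of generic points}, so it avoids any given hypersurface. This removes the assumption on $I(f)$. It also lets us quote De Th\'elin's theorem as published, whereas \cite{V} needs an extension of it to infinite exponents.

\bigskip
\noindent{\bf Notations and preliminaries.}
The map $f_A$ is conjugate by $A$ to $g_A:=A\circ f$, and the conclusions of Theorem \ref{main} do not depend on the choice of projective coordinates. We therefore work with $g_A$, whose indeterminacy and critical sets are those of $f$. The group $G$ is Zariski open in a projective space $W$ of matrices. Let $H:=\P^k\setminus\Cc^k$ and let $\Gamma\subset\P^k\times\P^k$ be the closed graph of $f$. Images and preimages of sets are taken through the closed graph, so they preserve compactness. We fix a hypersurface
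$$\Sigma\supset H\cup f^{-1}(H)\cup I(f)\cup\Crit(f).$$

Positivity of currents is meant in the strong sense, and $\C_p$ is the compact set of positive closed $(p,p)$-currents of mass $1$ on $\P^k$. The pull-back or push-forward of a smooth form by a dominant rational map is an $L^1$ form. It is smooth, and given by the usual formula, on a Zariski dense open set.

For $S\in\C_p$ and $R\in\C_{k-p+1}$, Dinh and Sibony define a pairing $\U(S,R)\in[-\infty,\infty)$. When $R$ is smooth and $S=\omega^p+dd^cU$, it is
\begin{equation}\label{pairing}
\U(S,R)=\langle U,R-\omega^{k-p+1}\rangle .
\end{equation}
If $p=1$ and $U$ is quasi-plurisubharmonic (qpsh), this formula holds for all $R$. The \emph{super-potential of $S$ of mean $c$} is the function $\U(S,\cdot)+c$, and it determines $S$. A sequence $S_n\to S$ converges \emph{in the Hartogs sense}, or \emph{H-converges}, if there are constants $c_n\to0$ with $\U(S_n,\cdot)+c_n\ge\U(S,\cdot)$ for every $n$. We use the following facts from \cite[\S\S3.1, 3.2, 4.2, 5.1]{DS2}.

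\begin{itemize}
\item[(S1)] The pairing is symmetric and jointly upper semicontinuous, hence bounded above. It is finite and continuous in $S$ when $R$ is smooth. An inequality between two super-potentials that holds on smooth forms holds everywhere.

\item[(S2)] If $S_n$ H-converges to $S$, then $\U(S_n,R)\to\U(S,R)$ for all $R$. Every $S$ is an H-limit of smooth forms that converge locally uniformly wherever $S$ is smooth. If super-potentials of $S_n$ decrease to a function $\not\equiv-\infty$, then this function is a super-potential of a current to which $S_n$ H-converges.

\item[(S3)] Currents $S\in\C_s$ and $R\in\C_{k-s}$ are \emph{wedgeable} if $\U(S,R\wedge\theta)>-\infty$ for some smooth $\theta\in\C_1$. Then $S\wedge R\in\C_k$ is defined, and it is the usual product for smooth forms. If $S_n,R_n$ H-converge to wedgeable $S,R$, then they are wedgeable and $S_n\wedge R_n$ H-converges to $S\wedge R$.

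\item[(S4)] Let $g$ be a dominant rational map. Put $L:=\lambda_s(g)^{-1}g^*$ on smooth forms of $\C_s$, put $\Lambda:=\lambda_{s-1}(g)^{-1}g_*$ on smooth forms of $\C_{k-s+1}$, and let $\rho:=\lambda_{s-1}(g)/\lambda_s(g)$. A current $S\in\C_s$ is \emph{admissible} if $\U(S,\Lambda\beta)>-\infty$ for some smooth $\beta$. The operator $L$ extends to admissible currents, continuously for H-convergence, and $S$ is \emph{$g^*$-invariant} if $LS=S$. If $\mathcal V$ and $\U_S$ are super-potentials of $L\omega^s$ and of an admissible $S$, then $\mathcal V+\rho\,\U_S\circ\Lambda$ agrees on smooth forms with a super-potential of $LS$. The same holds on $\C_{k-s}$ with $g^*$ and $g_*$ exchanged and $\lambda_{s+1}$ in place of $\lambda_{s-1}$.
\end{itemize}

The next observation will let us compute limits on Zariski open sets.

\begin{lemma}\label{mass}
Suppose that $S\in\C_p$ has no mass outside an open set $O$, and that $S_j\in\C_p$ converges to $S$ on $O$. Then $S_j\to S$ on $\P^k$.
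\end{lemma}

\begin{proof}
A cluster value equals $S$ on $O$. Its total mass is $1$, so it has no mass elsewhere.
\end{proof}

\section{Algebraic stability from a degenerate parameter}\label{stability}

This section proves point 1 of Theorem \ref{main}. No inequality between the degrees is assumed.

\begin{theorem}\label{stable}
For all $n$ and $s$, the equality $\lambda_s(g_A^n)=\lambda_s^n$ holds for $A$ in a Zariski dense open subset of $G$.
\end{theorem}

The cases $s=0$ and $s=k$ are clear, so let $0<s<k$. Take generic linear subspaces $E^+$ and $E^-$ of dimensions $s$ and $k-s$. The part of $\Gamma$ above $\Sigma$ has dimension less than $k$, while $E^+\times E^-$ has codimension $k$. By Bertini's theorem,
\begin{equation}\label{generic}
\begin{gathered}
\Gamma\text{ meets }E^+\times E^-\text{ transversally in }\lambda_s\text{ points }(x,y),\\
\text{all with }x\notin\Sigma,\quad\text{and}\quad E^+\cap E^-\cap H=\varnothing .
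\end{gathered}
\end{equation}
Choose affine coordinates $(z,w)\in\Cc^s\times\Cc^{k-s}$ on $\Cc^k$ with $E^+=\{w=0\}$ and $E^-=\{z=0\}$.

\begin{proof}[Proof of Theorem \ref{stable}]
By submultiplicativity, only $\lambda_s(g_A^n)\ge\lambda_s^n$ needs proof. For linear subspaces $D^+,D^-$ of dimensions $s,k-s$, consider the conditions
\begin{equation}\label{system}
x\in D^+,\qquad g_A^j(x)\notin\Sigma\quad(0\le j<n),\qquad g_A^n(x)\in D^- .
\end{equation}
Let $Z$ be the set of $A\in G$ such that \eqref{system} has at least $\lambda_s^n$ transverse solutions for some $D^\pm$. Transverse solutions persist when the $D^\pm$ move, so $\lambda_s(g_A^n)\ge\lambda_s^n$ on $Z$. By Chevalley's theorem, $Z$ is constructible. It is thus enough to show that $Z$ has interior points for the usual topology.

The projection $\Pi(z,w):=(z,0)$ is a point of $W$. Put $h:=\Pi\circ f|_{E^+}$, a rational self-map of $E^+$. By \eqref{generic}, $h$ has $\lambda_s$ simple zeros. Hence it is dominant, and $h^n$ has topological degree at least $\lambda_s^n$. For generic $b\in\Cc^s$, the equation $h^n(x)=b$ therefore has at least $\lambda_s^n$ simple solutions with $h^j(x)\notin\Sigma$ for $0\le j<n$. These are transverse solutions of \eqref{system} for $A=\Pi$, $D^+=E^+$ and $D^-=\{z=b\}$. Since $\Sigma\supset I(f)\cup f^{-1}(H)$, the map $(A,x)\mapsto g_A^n(x)$ is holomorphic near each of the corresponding points $(\Pi,x)$. By the implicit function theorem, $Z$ contains every $A\in G$ close to $\Pi$.
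\end{proof}

We call $A\in G$ \emph{stable} if $\lambda_l(g_A^n)=\lambda_l^n$ for all $n$ and $l$. The other points of $W$ form a pluripolar set.

\section{Green currents for generic parameters}

We now prove points 2 and 3 of Theorem \ref{main}. Let $X:=W\times\P^k$ and $N:=\dim W$, and let $\eta$ be the Fubini--Study form of $W$, with $\int\eta^N=1$. Forms on either factor are also regarded as forms on $X$.

\bigskip
\noindent$\bullet$ {\bf Pairing of two families of currents.}

A \emph{family} of bidegree $(p,p)$ is a positive closed $(p,p)$-current $\bS$ on $X$ with $\int\bS\wedge\eta^N\wedge\omega^{k-p}=1$. Fix a sequence of smooth probability measures on $\Aut(W)\times\Aut(\P^k)$ whose supports shrink to the identity. Averaging $\bS$ against them gives smooth positive closed forms $\bS^j$ cohomologous to $\bS$. They converge to $\bS$ locally uniformly wherever $\bS$ is smooth. The restriction $\bS^j_A$ of $\bS^j$ to $\{A\}\times\P^k$ belongs to $\C_p$. If it converges as $j\to\infty$, we call its limit the \emph{slice} $\bS_A$.

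\begin{proposition}\label{key}
Let $(\bS_n)$ and $(\bR_n)$ be sequences of families of bounded mass, of bidegrees $(p,p)$ and $(k-p+1,k-p+1)$. Suppose that, over a non-empty open set $Y\subset W$, the two sequences are supported in two disjoint closed subsets of $Y\times\P^k$ that do not depend on $n$. Then, for every $A$ outside a pluripolar set at which all the slices exist,
$$\U(\bS_{n,A},\bR_{n,A})>-\infty\ \text{ for all }n,\qquad\limsup_{n\to\infty}\U(\bS_{n,A},\bR_{n,A})>-\infty .$$
\end{proposition}

\begin{proof}
Let $\Delta$ be the diagonal of $\P^k\times\P^k$ and let $\Theta:=\sum_i\omega(x)^i\wedge\omega(y)^{k-i}$. There is a negative $L^1$ form $\mathcal K$ of bidegree $(k-1,k-1)$, smooth outside $\Delta$, with $dd^c\mathcal K=[\Delta]-\Theta$ \cite[\S2.3]{DS2}. Let $\pi$ be the projection of $W\times\P^k\times\P^k$ to $W$, and define a smooth function on $W$ by
$$\Phi_{n,j}:=\pi_*\big(\mathcal K(x,y)\wedge\bS_n^j(A,x)\wedge\bR_n^j(A,y)\big)\le0 .$$
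For smooth $S\in\C_p$, the form $U:=\int_x\mathcal K\wedge S(x)$ is negative and satisfies $dd^cU=S-\omega^p$. So \eqref{pairing} gives
\begin{equation}\label{below}
\U(\bS^j_{n,A},\bR^j_{n,A})\ge\Phi_{n,j}(A).
\end{equation}

Since $[\Delta]$ is positive,
$$dd^c\Phi_{n,j}\ge-\gamma_{n,j},\qquad\gamma_{n,j}:=\pi_*\big(\Theta\wedge\bS_n^j(A,x)\wedge\bR_n^j(A,y)\big).$$
The $(1,1)$-form $\gamma_{n,j}$ is smooth, positive and closed. Its mass $c_n$ depends only on the classes of $\bS_n$ and $\bR_n$, so it is bounded. Write $\gamma_{n,j}=c_n\eta+dd^cu_{n,j}$ with $\max u_{n,j}=0$. These qpsh functions are bounded in $L^1(W)$.

Fix a ball $B\Subset Y$. For $j$ large and $A\in B$, the supports of $\bS^j_{n,A}$ and $\bR^j_{n,A}$ stay a fixed distance apart, so $\Phi_{n,j}$ is uniformly bounded on $B$. Hence, for some constant $C$, all the functions $v_{n,j}:=\Phi_{n,j}+u_{n,j}\le\Phi_{n,j}$ with $j$ large belong to
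$$\mathcal F:=\Big\{v\text{ qpsh on }W:\ v\le0,\ dd^cv\ge-C\eta,\ \int_Bv\,\eta^N\ge-C\Big\}.$$

The upper limit of any sequence $(v_j)$ in $\mathcal F$ agrees with an element of $\mathcal F$ outside a pluripolar set. Indeed, the upper regularizations $(\sup_{j\ge m}v_j)^*$ decrease to an element of $\mathcal F$, and by Bedford and Taylor \cite{BT} they differ from $\sup_{j\ge m}v_j$ only on pluripolar sets. Applying this in $j$ and then in $n$, we find $v_n,v\in\mathcal F$ such that, outside a pluripolar set,
$$\limsup_jv_{n,j}=v_n>-\infty,\qquad\limsup_nv_n=v>-\infty .$$
At such a point $A$, \eqref{below} and the upper semicontinuity of $\U$ give $\U(\bS_{n,A},\bR_{n,A})\ge v_n(A)$.
\end{proof}

\noindent$\bullet$ {\bf The dynamical families.}

Let $F(A,x):=(A,g_A(x))$, a dominant rational self-map of $X$. Let $\alpha^+\in\C_s$, $\alpha^-\in\C_{k-s}$ and $\theta\in\C_1$ be smooth forms, to be chosen below. For $n\ge1$, put
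\begin{align*}
\bS_n&:=\lambda_s^{-n}(F^n)^*\alpha^+,&\mathbf P&:=\lambda_{s-1}^{-1}F_*(\alpha^-\wedge\theta),\\
\bR_n&:=\lambda_s^{-n}(F^n)_*\alpha^-,&\mathbf Q&:=\lambda_{s+1}^{-1}F^*(\alpha^+\wedge\theta).
\end{align*}
Let $\bM_n$ be the pointwise product $\bS_n\wedge\bR_n$ on a Zariski dense open set where both forms are smooth, extended by zero.

\begin{lemma}\label{families}
The currents $\bS_n$, $\bR_n$, $\bR_n\wedge\theta$, $\bM_n$, $\mathbf P$, $\mathbf Q$ are families. Their slices at a stable $A$ exist and are given by the same formulas with $g_A$ in place of $F$. If $\lambda_s>\lambda_l$ for $l<s$, the mass of $\bS_n$ is bounded. If $\lambda_s>\lambda_l$ for $l\ne s$, all the masses are bounded.
\end{lemma}

\begin{proof}
Write cohomology classes $\{\cdot\}$ in the basis of monomials in $\eta$ and $\omega$, and compare them coefficient by coefficient. Each coefficient is an integral against the complementary monomial, which is a positive form. Almost everywhere, $\lambda_s^{-1}F^*\bS_n^j\to\bS_{n+1}$, $\lambda_s^{-1}F_*\bR_n^j\to\bR_{n+1}$ and $\bS_n^j\wedge\bR_n^j\to\bM_n$. By Fatou's lemma, $\bM_n$ has finite mass, so it is closed by Skoda's extension theorem, and
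$$\{\bS_{n+1}\}\le\lambda_s^{-1}F^*\{\bS_n\},\quad\{\bR_{n+1}\}\le\lambda_s^{-1}F_*\{\bR_n\},\quad\{\bM_n\}\le\{\bS_n\}\{\bR_n\}.$$
The operators $F^*$ and $F_*$ have non-negative matrices and commute with multiplication by $\eta$. They are therefore triangular. By Fubini's theorem, the diagonal entries of $\lambda_s^{-1}F^*$ on $H^{s,s}(X)$ are the $\lambda_l/\lambda_s$ with $l\le s$. Those of $\lambda_s^{-1}F_*$ on $H^{k-s,k-s}(X)$ are the $\lambda_l/\lambda_s$ with $l\ge s$. A matrix with a simple eigenvalue $1$ and all other eigenvalues in $(0,1)$ has bounded powers. This gives the bounds on the masses.

Let $A$ be stable and $g:=g_A$. Each of the six currents is smooth near $\{A\}\times O$ for some Zariski dense open set $O$, because at a generic point $g^n$ and its $\lambda_k^n$ inverse branches depend holomorphically on the parameter. Its restriction to $\{A\}\times O$ is the announced form, which has mass $1$ by stability. For $\bM_n$, this uses the change of variables
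\begin{equation}\label{change}
(g^n)^*\alpha^+\wedge(g^m)_*\alpha^-=(g^m)_*\big((g^{n+m})^*\alpha^+\wedge\alpha^-\big)\quad\text{almost everywhere.}
\end{equation}
Almost every $A$ is stable, so by Fubini's theorem the six currents are families. Lemma \ref{mass} then identifies their slices.
\end{proof}

\noindent$\bullet$ {\bf An open set of parameters with disjoint supports.}

Let $E^\pm$ be as in Section \ref{stability}. Take compact neighborhoods $V^+,V^-,V$ of $E^+,E^-,H$, and put $K^+:=V^+\cup f(V^+)$ and $K^-:=V^-\cup f^{-1}(V^-)$. If the neighborhoods are small, then
\begin{equation}\label{empty}
K^+\cap V^-\cap V=K^-\cap V^+\cap V=V^+\cap f^{-1}(V^-)\cap\Sigma=\varnothing .
\end{equation}
Indeed, by \eqref{generic} and the choice of $\Sigma$ this holds with $E^+,E^-,H$ in place of $V^+,V^-,V$, and $\Gamma$ is compact. We choose $\alpha^+,\alpha^-,\theta$ supported in $V^-,V^+,V$ respectively, by regularizing $[E^-],[E^+],[H]$.

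Let $A_t(z,w):=(tz,w/t)$, an element of $G$. As $t\to\infty$, $A_t$ pushes any compact set disjoint from $E^-\cap H$ uniformly towards $E^+$. Likewise $A_t^{-1}$ pushes any compact set disjoint from $E^+\cap H$ towards $E^-$. By \eqref{empty}, the open set
$$Y:=\{A\in G:\ A(K^+)\subset\operatorname{int}V^+,\ A^{-1}(K^-)\subset\operatorname{int}V^-\}$$
thus contains $A_t$ for large $t$. For $A\in Y$ we have
\begin{equation}\label{trap}
g_A(V^+)\subset V^+\subset K^+,\qquad g_A^{-1}(K^-)\subset f^{-1}(V^-)\subset K^- .
\end{equation}
So, over $A\in Y$, our families are supported in the following sets.
$$
\begin{array}{c|cc|cc}
&\text{first family}&\text{supported in}&\text{second family}&\text{supported in}\\ \hline
\text{(a)}&\bS_n&K^-&\mathbf P&g_A(V^+\cap V)\\
\text{(b)}&\bR_n&V^+&\mathbf Q&g_A^{-1}(V^-\cap V)\\
\text{(c)}&\bS_n&K^-&\bR_n\wedge\theta&V^+\cap V\\
\text{(d)}&\bM_n&V^+\cap f^{-1}(V^-)&[W\times\Sigma]/\deg\Sigma&\Sigma
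\end{array}
$$
In each row the bidegrees add up to $(k+1,k+1)$. The two sets are disjoint by \eqref{empty} and \eqref{trap}, and as $A$ varies they sweep out closed subsets of $Y\times\P^k$. By Lemma \ref{families}, Proposition \ref{key} applies to row (a) under the hypothesis of point 2, and to all four rows under the hypothesis of point 3.

From now on we fix a stable $A$ outside the resulting pluripolar sets. No other parameter will be discarded. We write $g:=g_A$ and, for $n\ge0$,
$$S_n:=\lambda_s^{-n}(g^n)^*\alpha^+,\qquad R_n:=\lambda_s^{-n}(g^n)_*\alpha^- .$$

\noindent$\bullet$ {\bf Proof of point 2.}

As in \cite[\S5]{DS2}, we look for a decreasing sequence of super-potentials. Use the notation of (S4), where now $\rho<1$, and put $\beta:=\alpha^-\wedge\theta$. By row (a), the numbers $a_n:=\U(S_n,\Lambda\beta)$ are finite and $\limsup a_n>-\infty$. In particular every $S_n$ is admissible.

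Let $\Omega\in\C_s$ be smooth and put $S'_n:=\lambda_s^{-n}(g^n)^*\Omega$, which lies in $\C_s$ by stability. Whenever $S'_n$ is admissible, we have $LS'_n=S'_{n+1}$. To see this, apply $L$ to the smooth approximations of $S'_n$ given by (S2). The results converge to $LS'_n$ by (S4), and to $S'_{n+1}$ on a Zariski dense open set, so Lemma \ref{mass} applies. The case $\Omega=\alpha^+$ gives $LS_n=S_{n+1}$.

Take super-potentials $\U_0,\U'_0$ of $\alpha^+,\Omega$. They are bounded in absolute value by some $M$. Take a super-potential $\mathcal V\le-2M$ of $L\omega^s$. By (S4), the formulas
$$\U_{n+1}=\mathcal V+\rho\,\U_n\circ\Lambda,\qquad\U'_{n+1}=\mathcal V+\rho\,\U'_n\circ\Lambda\qquad\text{on smooth forms}$$
define inductively super-potentials $\U_n,\U'_n$ of $S_n,S'_n$, and these satisfy
\begin{equation}\label{close}
\U_n-2M\rho^n\le\U'_n\le\U_n+2M\rho^n .
\end{equation}
At each step, \eqref{close} shows that $S'_n$ is admissible, so the induction continues. We have $\U_1\le-M\le\U_0$, so by induction $(\U_n)$ decreases. The same is true of $(\U'_n)$.

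Let $c_n$ be the mean of $\U_n$. It decreases with $n$. Since $\U(\cdot,\beta)$ is bounded and $\mathcal V(\beta)$ is finite, evaluating the recursion at $\beta$ gives
$$c_n\ge c_{n+1}=\rho\,(c_n+a_n)+O(1),\qquad\text{so}\qquad(1-\rho)\,c_n\ge\rho\,a_n+O(1).$$
As $\limsup a_n>-\infty$, the sequence $(c_n)$ is bounded. So is the decreasing sequence $\U_n(\Lambda\beta)=c_n+a_n$. By (S2) and \eqref{close}, $S_n$ and $S'_n$ H-converge to one and the same admissible current $T^+$. Finally, $LT^+=\lim LS_n=T^+$. \hfill$\Box$

\bigskip
\noindent$\bullet$ {\bf Proof of point 3.}

The same argument for $g_*$, with row (b) and the ratio $\lambda_{s+1}/\lambda_s<1$, gives $T^-$. By upper semicontinuity and row (c),
$$\U(T^+,T^-\wedge\theta)\ge\limsup_n\U(S_n,R_n\wedge\theta)>-\infty .$$
Hence $T^+$ and $T^-$ are wedgeable. \hfill$\Box$

\section{Green measure for generic parameters}

It remains to prove point 4 for $g$ and $\nu:=T^+\wedge T^-$. We use the following general results. Invariant measures are understood to be probability measures that give no mass to the indeterminacy set.

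\begin{theorem}\label{tools}
Let $g$ be a dominant rational map of $\P^k$ with $I(g)\ne\varnothing$. Suppose that its dynamical degrees satisfy $d_s>d_l$ for all $l\ne s$, where $0<s<k$.
\begin{enumerate}
\item \emph{(Dinh--Sibony \cite{DS1}; see also \cite{Gu}.)} Every invariant measure has entropy at most $\log d_s$.
\item \emph{(De Th\'elin--Vigny \cite[Theorem 1]{DV}.)} Put $\psi:=\log\dist(\cdot,I(g))$ and
$$\mu_n:=\frac1n\sum_{i=0}^{n-1}(g^i)_*\frac{(g^n)^*\omega^s\wedge\omega^{k-s}}{\lambda_s(g^n)} .$$
If $\mu_n\to\mu$ and $\int\psi\,d\mu_n\to\int\psi\,d\mu>-\infty$, then $\mu$ is invariant and has entropy at least $\log d_s$.
\item \emph{(De Th\'elin \cite[Corollary 3]{DT}.)} An ergodic invariant measure of entropy $\log d_s$ that integrates $\log\dist(\cdot,I(g)\cup\Crit(g))$ has finite exponents, with $\chi_s\ge\frac12\log(d_s/d_{s-1})$ and $\chi_{s+1}\le\frac12\log(d_{s+1}/d_s)$.
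\end{enumerate}
\end{theorem}

For our map, $d_l=\lambda_l$ by stability. Also $I(g)\ne\varnothing$, since a holomorphic map has $\lambda_k\ge\lambda_s$.

\bigskip
\noindent$\bullet$ {\bf Integrability.}

For arbitrary smooth $\Omega^+\in\C_s$ and $\Omega^-\in\C_{k-s}$, put
$$\nu_{n,m}:=\lambda_s^{-n}(g^n)^*\Omega^+\wedge\lambda_s^{-m}(g^m)_*\Omega^-,\qquad n,m\in\overline{\mathbb N}:=\mathbb N\cup\{\infty\},$$
where a factor of index $\infty$ means $T^+$ or $T^-$. By points 2 and 3 and by (S3), these products are defined, and $\nu_{n,m}$ H-converges along every convergent sequence of the compact space $\overline{\mathbb N}^2$. For finite $n$ and $m$, the measure $\nu_{n,m}$ is the pointwise product of the two forms. Indeed, the pointwise product has mass $1$ by \eqref{change}, so it suffices to regularize both factors and apply (S3) and Lemma \ref{mass}.

Let $\sigma$ be a reduced homogeneous equation of $\Sigma$ and put
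$$\varphi(x):=\log\frac{|\sigma(x)|}{\|x\|^{\deg\Sigma}},\qquad\text{so that}\qquad[\Sigma]=(\deg\Sigma)\,\omega+dd^c\varphi .$$
When $\Omega^\pm=\alpha^\pm$, the measure $\nu_{n,n}$ is the slice of $\bM_n$. Row (d) and upper semicontinuity then give
$$\int\varphi\,d\nu\ge\limsup_n\int\varphi\,d\nu_{n,n}>-\infty .$$
The function $e^\varphi$ is Lipschitz and vanishes on $\Sigma$, so $\varphi\le\log\dist(\cdot,\Sigma)+C$. Hence $\nu$ integrates $\psi$ and $\log\dist(\cdot,I(g)\cup\Crit(g))$.

\bigskip
\noindent$\bullet$ {\bf Entropy and exponents.}

Now take $\Omega^+=\omega^s$ and $\Omega^-=\omega^{k-s}$. By \eqref{change}, $\mu_n=\frac1n\sum_{i<n}\nu_{n-i,i}$. Each $\nu_{n,m}$ is a term of a sequence that H-converges to $\nu$, so it integrates $\varphi$. By (S2), the function $(n,m)\mapsto\int\varphi\,d\nu_{n,m}$ is then finite and continuous on $\overline{\mathbb N}^2$, hence bounded. Taking averages, we obtain
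$$\mu_n\to\nu,\qquad\int\varphi\,d\mu_n\to\int\varphi\,d\nu .$$
We have $2\varphi-\psi\le\varphi+C$. So $2\varphi-\psi$, extended by $-\infty$ on $\Sigma$, is upper semicontinuous, as is $\psi$. Therefore
$$\limsup\int\psi\,d\mu_n\le\int\psi\,d\nu,\qquad\limsup\int(2\varphi-\psi)\,d\mu_n\le\int(2\varphi-\psi)\,d\nu .$$
Together these give $\int\psi\,d\mu_n\to\int\psi\,d\nu$. By the first two parts of Theorem \ref{tools}, $\nu$ is invariant and has maximal entropy $\log\lambda_s$.

The entropy of $\nu$ is the average of the entropies of its ergodic components, and none of these exceeds $\log\lambda_s$. So almost every component has entropy $\log\lambda_s$. Almost every component also integrates $\log\dist(\cdot,I(g)\cup\Crit(g))$. The third part of Theorem \ref{tools} gives the bounds on the exponents, and Theorem \ref{main} is proved. \hfill$\Box$

\begin{remark}
The integrability in point 4 says that $\nu_A$ is \emph{adapted} in the sense used in the recent preprint of Luo and Zhou \cite{LZ}. Their Theorem 1.1 and Proposition 1.5 describe an adapted measure of maximal entropy for an algebraically stable map, once it is known to exist. Granting these results, which are not used above, $\nu_A$ is the only adapted measure of maximal entropy of $f_A$, it is mixing, and the saddle periodic points equidistribute towards it.
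\end{remark}

\end{document}
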